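\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Coproducts of partition lattices without the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wehrung's theorem that, for an infinite set~$\Omega$, the $0$-coproduct of two copies of the partition lattice $\Eq\Omega$ has a $0,1$-lattice embedding into $\Eq\Omega$, and that the coproduct of $2^{\card\Omega}$ copies embeds as well. The proof uses the universal property of the coproduct and no description of its ordering. The same construction embeds the $1$-coproduct of two copies, a case that Wehrung left open.
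\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $\Omega$ be an infinite set. By a theorem of Whitman \cite{Whit}, the lattice $\Eq\Omega$ of equivalence relations on~$\Omega$ contains a copy of every lattice with at most $\card\Omega$ elements. Coproducts of copies of $\Eq\Omega$ are too large for this theorem to apply. Extending work of de~Bruijn \cite{Brui} on symmetric groups, Bergman \cite{Berg} asked whether they embed nevertheless, and Wehrung \cite{Wehr} proved that they do.

Wehrung deduces this from J\'onsson's representation theorem \cite{Jons} and from the fact that, for lattices~$K_i$ with zero, the canonical map
 \[
 \eps\colon\coprod\nolimits^0_{i\in I}\Id K_i\longrightarrow
 \Id\Bigl(\coprod\nolimits^0_{i\in I}K_i\Bigr)
 \]
is one-to-one. We keep this reduction. The difficulty lies in the statement about~$\eps$, which occupies Sections~3--5 of~\cite{Wehr}. The proof there starts from Dean's solution \cite{Dean64} of the word problem for the free lattice on a partial lattice, and derives recursive formulas for the best lower and upper bounds of an element in each factor. It then shows that lattice terms preserve directed joins, by an induction on pairs of terms that follows the cases of a Whitman-type condition along cofinal subsets.

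We replace all of this by one construction. A homomorphism from $\coprod^0_{i\in I}\Id K_i$ to an upper continuous lattice factors through~$\eps$ as soon as it preserves arbitrary joins on each factor. So it is enough to find, for each element~$y$, such a homomorphism~$f$ for which $f(x)\leq f(y)$ implies $x\leq y$. We obtain it in Lemma~\ref{L:Sep} by recording a list of upper bounds of~$x$: one for each factor, and one in the finite meet-semilattice generated by the subterms of~$y$. The finiteness of that semilattice gives the continuity. As the argument treats any finite number of factors at once, the amalgamation property, used in \cite{Wehr} to pass from two factors to many, is not needed either.

The construction combines two older devices. Testing an inequality in the finite semilattice generated by subterms goes back to McKinsey \cite{McKi} and Dean \cite{Dean56}. Mapping a coproduct to a product of its factors with an auxiliary coordinate, and returning by an isotone map, is used by Bergman and Gr\"atzer \cite{BeGr} to extend isotone maps.

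Wehrung's embedding theorems are proved by the end of Section~\ref{S:Part}. Section~\ref{S:Unit} is a supplement: it applies the same construction to embed $(\Eq\Omega)\amalg^1(\Eq\Omega)$ into $\Eq\Omega$, which answers the first of the two questions that close~\cite{Wehr}.

\section{Basic concepts}\label{S:Basic}

Our terminology follows \cite{GLT2}. A \emph{$0$-lattice} is a lattice with a least element, and a \emph{$0$-homomorphism} is a lattice homomorphism preserving that element; the prefixes ``$1$-'' and ``$0,1$-'' are used likewise. Coproducts of lattices, $0$-lattices, $1$-lattices, and bounded lattices are denoted by $\amalg$, $\amalg^0$, $\amalg^1$, and $\amalg^{0,1}$. Index sets and directed sets are nonempty. Each of these coproducts is generated, as a lattice, by the images of its factors.

We write $\Id L$ for the lattice of nonempty ideals of~$L$, and $L\dnw X$ for the set of elements of~$L$ below some member of~$X$. The lattice $L^\circ$ is~$L$ with a new zero adjoined. The definitions and the universal properties give
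 \begin{equation}\label{Eq:circ}
 \Id(L^\circ)\cong(\Id L)^\circ,\qquad
 \coprod\nolimits^0_{i\in I}L_i^\circ\cong
 \Bigl(\coprod\nolimits_{i\in I}L_i\Bigr)^\circ.
 \end{equation}

A lattice is \emph{upper continuous} if it is complete and $a\wedge\bigvee D=\bigvee_{d\in D}(a\wedge d)$ for every element~$a$ and every directed subset~$D$. Finite lattices and ideal lattices of $0$-lattices are upper continuous. The property is preserved by direct products and by adjoining a new unit. The following fact is standard.

\begin{lemma}\label{L:Ext}
Let $g\colon L\to N$ be a $0$-homomorphism, with $N$ upper continuous. Then $\hat g(X)=\bigvee g[X]$ defines a $0$-homomorphism $\hat g\colon\Id L\to N$.
\end{lemma}

\begin{proof}
For $X,Y\in\Id L$, we have $X\vee Y=L\dnw\setm{x\vee y}{x\in X,\ y\in Y}$ and $X\cap Y=\setm{x\wedge y}{x\in X,\ y\in Y}$. The first formula shows that $\hat g$ preserves joins. The second, with two applications of upper continuity, shows that it preserves meets.
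\end{proof}

\section{Separating the elements of a $0$-coproduct}\label{S:Sep}

Throughout this section, $A_1,\dots,A_n$ are upper continuous lattices and $M$ is their $0$-coproduct. The join of the units of the~$A_i$ is the unit of~$M$, which we denote by~$1$.

\begin{lemma}\label{L:Joins}
Each coprojection $A_i\to M$ is one-to-one and preserves arbitrary joins.
\end{lemma}

\begin{proof}
Let $r\colon M\to A_i$ be the $0$-homomorphism that is the identity on~$A_i$ and zero on the other factors. It is a left inverse of the coprojection, so we may regard $A_i$ as a sublattice of~$M$. The elements~$x$ with $r(x)\leq x$ form a sublattice containing every factor, hence they exhaust~$M$. If $x\in M$ is an upper bound of $X\subseteq A_i$, then so is~$r(x)$, and thus the join of~$X$ in~$A_i$ lies below $r(x)\leq x$.
\end{proof}

\begin{lemma}\label{L:Sep}
For each $y\in M$, there are an upper continuous lattice~$N$ and a $0$-homomorphism $f\colon M\to N$ such that
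\begin{enumerate}
\item the restriction of~$f$ to each~$A_i$ preserves arbitrary joins;
\item $f(x)\leq f(y)$ implies $x\leq y$, for all $x\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y$ as a lattice term in elements of the factors, and let $Z\subseteq M$ be the set of values of its subterms, including~$y$. Let $T$ be the closure of $Z\cup\set{0,1}$ under meets. It is a finite lattice, whose joins may differ from those of~$M$. For $x\in M$, let $\gamma(x)$ be the least element of~$T$ above~$x$. For $t\in T$, we have $\gamma(x)\leq t$ if and only if $x\leq t$, so $\gamma\colon M\to T$ preserves all existing joins. Put $B_i=A_i\cup\set{1}$. This is an upper continuous sublattice of~$M$, and its joins are joins in~$M$ by Lemma~\ref{L:Joins}.

\smallskip
\emph{The lattice~$N$.}
The product $R=T\times B_1\times\dots\times B_n$ is upper continuous. For $\xi=(t,b_1,\dots,b_n)\in R$, put
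 \[
 u(\xi)=t\wedge\gamma(b_1)\wedge\dots\wedge\gamma(b_n),\qquad
 k(\xi)=\begin{cases}
 (u(\xi),b_1,\dots,b_n),&\text{if }u(\xi)\neq0,\\
 (0,0,\dots,0),&\text{if }u(\xi)=0.
 \end{cases}
 \]
(If $\xi$ is a list of upper bounds of some element of~$M$, then $k(\xi)$ is a better list.) The map~$k$ is isotone and idempotent, and $k(\xi)\leq\xi$. So $k(\xi)$ is the largest element of $N=k[R]$ below~$\xi$. It follows that $N$ is a complete lattice, with the same joins as~$R$ and with meet $\xi\sqcap\eta=k(\xi\wedge\eta)$, and that $k\colon R\to N$ preserves meets.

Let $D\subseteq R$ be directed, with join~$\xi$. Since $T$ is finite and $\gamma$ preserves joins, $u(\eta)=u(\xi)$ for all sufficiently large $\eta\in D$, and so $k(\xi)=\bigvee k[D]$. Thus both~$\wedge$ and~$k$ preserve directed joins, hence so does~$\sqcap$. That is, $N$ is upper continuous.

\smallskip
\emph{The homomorphism~$f$.}
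For $a\in A_i$, put $f_i(a)=k(1,\dots,1,a,1,\dots,1)$, with~$a$ in the coordinate~$B_i$. Then $f_i\colon A_i\to N$ preserves binary meets, because $k$ does. Explicitly,
 \[
 f_i(0)=0,\qquad
 f_i(a)=(\gamma(a),1,\dots,1,a,1,\dots,1)\quad\text{for }a\neq0,
 \]
so $f_i$ preserves arbitrary joins, because $\gamma$ does. The~$f_i$ therefore extend to a $0$-homomorphism $f\colon M\to N$, and (1) holds.

\smallskip
\emph{Proof of \textup{(2)}.}
Let $\tau(\xi)=t$ be the first coordinate of $\xi\in R$, and let $\pi(\xi)=t\wedge b_1\wedge\dots\wedge b_n$ be the meet in~$M$ of all its coordinates. From $\pi(\xi)\leq u(\xi)\leq t$ we get $\pi k=\pi$. Hence $\pi\colon N\to M$ preserves binary meets, and $\pi f(a)=a$ for each $a\in A_i$. So the elements~$x$ with $x\leq\pi f(x)$ include the factors and are closed under meets. They are also closed under joins, as $\pi f$ is isotone. Thus
 \begin{equation}\label{Eq:Sound}
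 x\leq\pi f(x)\qquad\text{for all }x\in M.
 \end{equation}
On the other hand, induction on subterms gives
 \begin{equation}\label{Eq:Sharp}
 \tau f(z)\leq z\qquad\text{for all }z\in Z.
 \end{equation}
Indeed, if $z$ lies in a factor, then $\tau f(z)=\gamma(z)=z$. If $z=z_0\wedge z_1$, then $\tau f(z)\leq\tau f(z_0)\wedge\tau f(z_1)\leq z$. If $z=z_0\vee z_1$, then $\tau f(z)$ is the join in~$T$ of $\tau f(z_0)$ and $\tau f(z_1)$, and $z$ is an element of~$T$ above both.

Now if $f(x)\leq f(y)$, then \eqref{Eq:Sound} and \eqref{Eq:Sharp} yield
 \[
 x\leq\pi f(x)\leq\tau f(x)\leq\tau f(y)\leq y.\qedhere
 \]
\end{proof}

\section{Coproducts of ideal lattices}\label{S:Ideal}

Let $(K_i\mid i\in I)$ be a family of $0$-lattices, and put $L=\coprod^0_{i\in I}K_i$ and $M=\coprod^0_{i\in I}\Id K_i$. The maps $\Id K_i\to\Id L$, $X\mapsto L\dnw X$, are $0$-homomorphisms, so they induce a $0$-homomorphism $\eps\colon M\to\Id L$. If $I$ is finite, then $\eps$ sends the unit of~$M$ to the ideal generated by all the~$K_i$, which is~$L$. The next result is \cite[Theorem~5.2]{Wehr}.

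\begin{theorem}\label{T:eps}
The homomorphism~$\eps$ is an embedding.
\end{theorem}

\begin{proof}
Let $\eps(x)\leq\eps(y)$. Suppose first that $I$ is finite, and take $f\colon M\to N$ as in Lemma~\ref{L:Sep}. Let $g\colon L\to N$ be the $0$-homomorphism with $g(p)=f(K_i\dnw p)$ for $p\in K_i$, and let $\hat g$ be given by Lemma~\ref{L:Ext}. For $X\in\Id K_i$, property~(1) gives
 \[
 \hat g\eps(X)=\bigvee\nolimits_{p\in X}f(K_i\dnw p)=f(X).
 \]
So the homomorphisms $\hat g\eps$ and~$f$ agree on the factors, and hence on~$M$. Therefore $f(x)\leq f(y)$, and $x\leq y$ by~(2).

For infinite~$I$, choose a finite $J\subseteq I$ such that $x$ and~$y$ lie in the image of $M_J=\coprod^0_{j\in J}\Id K_j$. Let $\rho\colon M\to M_J$ be the retraction sending the other factors to zero, and apply Lemma~\ref{L:Sep} to $\rho(y)\in M_J$. The argument above, with $f\rho$ in place of~$f$, gives $\rho(x)\leq\rho(y)$, whence $x\leq y$.
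\end{proof}

\begin{corollary}\label{C:eps}
If $I$ is finite, then $\coprod_{i\in I}\Id K_i$ has a $0,1$-embedding into $\Id\bigl(\coprod_{i\in I}K_i\bigr)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:eps} to the~$K_i^\circ$, use~\eqref{Eq:circ}, and delete the new zero on both sides. The resulting embedding preserves the unit. It sends the least element $\bigwedge_{i\in I}\set{0_{K_i}}$ to $\set{\bigwedge_{i\in I}0_{K_i}}$, which is the least ideal.
\end{proof}

\section{Coproducts of partition lattices}\label{S:Part}

From now on, $\Omega$ is an infinite set. The one result that we quote is J\'onsson's construction \cite{Jons}; see also \cite[Section~IV.4]{GLT2}. For each $0$-lattice~$L$, it provides a set~$\Sigma$ and a symmetric, surjective map $\delta\colon\Sigma\times\Sigma\to L$ such that, for all $x,y,z\in\Sigma$ and $a,b\in L$,
\begin{itemize}
\item $\delta(x,y)=0$ exactly when $x=y$, and $\delta(x,z)\leq\delta(x,y)\vee\delta(y,z)$;
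\item if $\delta(x,y)\leq a\vee b$, then there are $x=z_0,z_1,z_2,z_3,z_4=y$ in~$\Sigma$ with each $\delta(z_j,z_{j+1})$ below~$a$ or below~$b$.
\end{itemize}

\begin{lemma}[J\'onsson]\label{L:Jons}
If $L$ is a $0$-lattice and $\card L=\card\Omega$, then $\Id L$ has a $0,1$-embedding into $\Eq\Omega$.
\end{lemma}

\begin{proof}
Choose one pair of points of~$\Sigma$ for each value of~$\delta$, and close the set of these points under a choice of the points~$z_j$. This allows us to assume that $\Sigma=\Omega$. The map $X\mapsto\delta^{-1}[X]$ sends ideals to equivalence relations and preserves the bounds and meets. It preserves joins by the second property of~$\delta$, and it is one-to-one because $\delta$ is surjective.
\end{proof}

The case $n=2$ of the following theorem is \cite[Theorems~6.3 and~6.4]{Wehr}.

\begin{theorem}\label{T:Main}
For each positive integer~$n$, both the $0$-coproduct and the coproduct of $n$ copies of $\Eq\Omega$ have $0,1$-embeddings into $\Eq\Omega$.
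\end{theorem}

\begin{proof}
The equivalence relations with finitely many pairs off the diagonal form a $0$-sublattice~$K$ of $\Eq\Omega$, of cardinality $\card\Omega$, and $\theta\mapsto K\dnw\theta$ is an isomorphism from $\Eq\Omega$ onto $\Id K$. Let $L$ be the $0$-coproduct, respectively the coproduct, of $n$ copies of~$K$. It has a zero and cardinality $\card\Omega$. By Theorem~\ref{T:eps}, respectively Corollary~\ref{C:eps}, the lattice in question has a $0,1$-embedding into $\Id L$. Now apply Lemma~\ref{L:Jons}.
\end{proof}

The passage to $2^{\card\Omega}$ copies is the argument of de~Bruijn and Bergman \cite[Theorem~3.1]{Berg}, which we include for completeness. Here $\Pow$ denotes the powerset.

\begin{theorem}\label{T:Large}
The lattice $\coprod^0_{\Pow(\Omega)}\Eq\Omega$ has a $0$-embedding into $\Eq\Omega$, and the lattice $\coprod_{\Pow(\Omega)}\Eq\Omega$ has an embedding into $\Eq\Omega$.
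\end{theorem}

\begin{proof}
Let $C(I)$ be the coproduct, of the kind considered, of copies of $\Eq\Omega$ indexed by~$I$. A map $\sigma\colon I\to J$ induces a homomorphism $C(\sigma)\colon C(I)\to C(J)$. If $\sigma$ is one-to-one on $I_0\subseteq I$, then $\sigma'\sigma$ fixes $I_0$ pointwise for some $\sigma'\colon J\to I$, so $C(\sigma)$ is one-to-one on the sublattice generated by the copies indexed by~$I_0$.

For finite $F\subseteq\Omega$, define $\sigma_F\colon\Pow(\Omega)\to\Pow(F)$ by $\sigma_F(X)=X\cap F$. Two elements of $C(\Pow(\Omega))$ involve only finitely many indices, and some~$\sigma_F$ is one-to-one on these. Hence the $C(\sigma_F)$ embed $C(\Pow(\Omega))$ into $\prod_FC(\Pow(F))$. By Theorem~\ref{T:Main}, this product has a $0$-embedding into $(\Eq\Omega)^\Omega$. Taking disjoint unions of relations gives a $0$-embedding of the latter into $\Eq(\Omega\times\Omega)\cong\Eq\Omega$.
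\end{proof}

Reversing the order in Theorems~\ref{T:Main} and~\ref{T:Large} gives the corresponding statements for the dual of $\Eq\Omega$, with the roles of~$0$ and~$1$ exchanged. This accounts for all of \cite[Theorems~6.3--6.6]{Wehr}.

\section{Coproducts with a common unit}\label{S:Unit}

When the units are identified too, the retractions used in Lemma~\ref{L:Joins} need not exist. We use lower and upper covers instead, a classical tool for free products (see \cite{ChGr} and \cite[Chapter~VI]{GLT2}).

\begin{lemma}\label{L:Unit}
Let $A_1$ and~$A_2$ be nontrivial upper continuous lattices. Then Lemmas~\ref{L:Joins} and~\ref{L:Sep} hold for $M=A_1\amalg^{0,1}A_2$, with the same construction of~$f$.
\end{lemma}

\begin{proof}
For the moment, let $A_1$ and~$A_2$ be any nontrivial bounded lattices. The pairs in $A_1\times A_2$ whose coordinates are both zero or both nonzero form a lattice~$Q$. Its operations are componentwise, except that a meet with a zero coordinate is replaced by $(0,0)$. Sending~$0$ to $(0,0)$, and a nonzero~$a$ to $(a,1)$, respectively $(1,a)$, gives $0,1$-embeddings of~$A_1$ and~$A_2$ into~$Q$. So the coprojections are one-to-one, and we obtain a homomorphism $(h_1,h_2)\colon M\to Q$. The elements~$x$ with $x\leq h_1(x)\wedge h_2(x)$ form a sublattice containing both factors, so they exhaust~$M$. Since $h_i$ is isotone and fixes~$A_i$, the element $h_i(x)$ is the least element of~$A_i$ above~$x$. By duality, there is also a largest element of~$A_i$ below each $x\in M$. Hence joins in~$A_i$ are joins in~$M$, which proves Lemma~\ref{L:Joins}.

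The proof of Lemma~\ref{L:Sep} now applies with $B_i=A_i$. The homomorphism~$f$ exists because $f_1(1)=f_2(1)=(1,1,1)$.
\end{proof}

\begin{theorem}\label{T:Unit}
There are a $0,1$-embedding of $(\Eq\Omega)\amalg^{0,1}(\Eq\Omega)$ and a $1$-embedding of $(\Eq\Omega)\amalg^1(\Eq\Omega)$ into $\Eq\Omega$.
\end{theorem}

\begin{proof}
Let $K_1$ and~$K_2$ be $0$-lattices of cardinality $\card\Omega$. Regard $K_i$ as a sublattice of $A_i=\Id K_i$, and put $M=A_1\amalg^{0,1}A_2$. We show that $M$ has a $0,1$-embedding into $\Eq\Omega$. With $K$ as in the proof of Theorem~\ref{T:Main}, the choice $K_i=K$ then gives the first assertion. The choice $K_i=K^\circ$ gives the second, for in that case $M\cong((\Eq\Omega)\amalg^1(\Eq\Omega))^\circ$.

Below, $p,p'$ range over~$K_1$ and $q,q'$ over~$K_2$. Let $S$ be the sublattice of~$M$ generated by all the elements $p\wedge q$. For $c=(c_1,c_2)\in K_1\times K_2$, let $L_c$ be the quotient of~$S$ by the least congruence such that
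 \begin{equation}\label{Eq:Rel}
 \begin{aligned}
 (p\vee p')\wedge q&\equiv(p\wedge q)\vee(p'\wedge q)
 &&\text{whenever }q\geq c_2,\\
 p\wedge(q\vee q')&\equiv(p\wedge q)\vee(p\wedge q')
 &&\text{whenever }p\geq c_1.
 \end{aligned}
 \end{equation}
Send $a\in A_1$ to the ideal of~$L_c$ generated by the directed set of the classes of all $p\wedge q$ with $p\leq a$. This map preserves meets and both bounds. It preserves joins by~\eqref{Eq:Rel}, since $q$ can always be enlarged to lie above~$c_2$. Together with the symmetric map on~$A_2$, it induces a $0,1$-homomorphism $\eps_c\colon M\to\Id L_c$.

Given $y\in M$, take $\gamma$ and $f\colon M\to N$ as in Lemma~\ref{L:Unit}. As $K_i$ is directed with join~$1$ and $T$ is finite, there is $c_i\in K_i$ with $\gamma(c_i)=1$. For $q\geq c_2$ and $p\neq0$ we have $f(p\wedge q)=(\gamma(p),p,q)$, so $p\mapsto f(p\wedge q)$ preserves finite joins. By this and symmetry, $f$ respects~\eqref{Eq:Rel}, and so its restriction to~$S$ induces a $0$-homomorphism $g\colon L_c\to N$. For $a\in A_1$, upper continuity gives
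 \[
 \hat g\eps_c(a)=\bigvee\nolimits_{p\leq a,\ q\in K_2}
 \bigl(f(p)\sqcap f(q)\bigr)=f(a)\sqcap f(1)=f(a),
 \]
and likewise on~$A_2$. Thus $\hat g\eps_c=f$, and so $\eps_c(x)\leq\eps_c(y)$ implies $x\leq y$.

It follows that the~$\eps_c$ define a $0,1$-embedding of~$M$ into $\prod_c\Id L_c\cong\Id L$, where $L$ consists of the elements of $\prod_cL_c$ with finite support. We have $\card L\leq\card\Omega$, and repeating each factor $\card\Omega$ times makes this an equality. Lemma~\ref{L:Jons} completes the proof.
\end{proof}

We do not settle the other question of \cite{Wehr}, which concerns two copies of $\Eq\Omega$ amalgamated over an arbitrary sublattice.

\end{document}
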